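# Strict increase of energy and entropy in approach to equilibrium: a proof from the Gibbs inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakšić, Pillet and Tauber proved that approach to equilibrium in a translation-invariant quantum lattice system is accompanied by a strict increase of the specific energy and entropy. We give a short proof of their theorem, for spins and fermions, that also proves the conservation laws and the properties of equilibrium states on which it rests. The main tools are the Gibbs inequality for matrices and the convergence of finite-volume dynamics. The proof applies to every summable interaction that generates a dynamics. In particular, every such dynamics conserves the specific entropy, which answers a question of Jakšić, Pillet and Szczepanek.

## 1. Introduction

Let a translation-invariant state $\omega$ evolve under an interaction $\Phi$, and let $\omega_+$ be a limit point of its time averages. The main result of [JPT] (Theorems 2.18–2.20 and Corollary 2.21) compares the specific entropies and energies of $\omega$ and $\omega_+$, and determines the cases of equality. It is restated in Section 2.

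**Known proofs.** The proof in [JPT] rests on four facts.

1. *Entropy does not decrease.* This is derived from the Lanford–Robinson conservation theorem [LR, Theorem 5], together with the affinity and upper semicontinuity of the specific entropy. Another proof of conservation, by Lieb–Robinson bounds and under a spatial decay assumption, is given in [JPS2], following Wreszinski [Wr].
2. *Energy is conserved.* This is proved in [JPT, §3.2] by a domain estimate and the resummation of a double series of commutators. In [JPS2] it is deduced from finite-volume conservation by Lieb–Robinson bounds.
3. *Equilibrium states are stationary.* This is taken from the equivalence of the variational principle and the KMS condition [BR, Theorem 6.2.42], [AM].
4. *Interactions that share an equilibrium state are physically equivalent.* This goes back to [GR, Ro]. In [JPT] it is obtained from [Is, Theorem III.4.2] and a further argument.

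To combine these facts, [JPT] uses the specific relative entropy, an estimate of Hiai and Petz [HP], and a *regularity* hypothesis on $\omega$. Regularity is now known to fail for some equilibrium states [We]. The sequel [JPS1] obtains the energy inequality directly from the variational principle, taking entropy conservation as an assumption. Our final step (Section 5) is this variational argument with its case of equality, and we claim no novelty for it.

**What is new.** We prove facts 1–4 instead of quoting them, in three short lemmas. The main new step is inequality (5). It is linear in the evolved state, so it passes to time averages and their limits at no cost. The proof uses no specific relative entropy, no continuity or affinity property of the specific entropy, no Lieb–Robinson bound, no theory of tangent functionals and no modular theory.

The argument is also more general. It covers the class $\mathcal B_{\rm sd}$ of all summable interactions that generate a dynamics. In [JPS1, §1] it is posed as an open question which elements of $\mathcal B_{\rm sd}$ conserve the specific entropy. We show that all of them do.

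## 2. Setting and statement

**Algebra and states.** Let $\mathfrak A$ be the spin algebra or the CAR algebra over $\mathbb Z^d$. It is the simple $C^*$-algebra generated by the full matrix algebras $\mathfrak A_X$, for finite $X\subset\mathbb Z^d$. We write $\varphi^x$ for the translations and $\tau$ for the tracial state, which factorizes over disjoint regions.

For spins, the word "even" is to be ignored throughout. In both cases, even elements of $\mathfrak A_X$ commute with $\mathfrak A_Y$ when $X\cap Y=\emptyset$.

Let $\mathcal S_{\rm I}$ be the set of even translation-invariant states. For a state $\nu$, let $\nu_X$ be its density matrix on $\mathfrak A_X$, with von Neumann entropy $S(\nu_X)$.

**Interactions.** An interaction is a translation-covariant family of even self-adjoint elements $\Phi(X)\in\mathfrak A_X$ with $\sum_{X\ni0}\|\Phi(X)\|<\infty$. Let $\Lambda_n=\{-n,\dots,n\}^d$. Say that $X$ *crosses* $\Lambda_n$ if it meets both $\Lambda_n$ and its complement. Put
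$$
H_n(\Phi)=\sum_{X\subset\Lambda_n}\Phi(X),\qquad
W_n(\Phi)=\sum_{X\text{ crosses }\Lambda_n}\Phi(X),\qquad
E_\Phi=\sum_{X\ni0}\frac{\Phi(X)}{|X|}.
$$
By summability, the sum of $\|\Phi(X)\|$ over crossing sets is $o(|\Lambda_n|)$. Hence
$$
\|W_n(\Phi)\|=o(|\Lambda_n|),\qquad
\Big\|H_n(\Phi)-\sum_{x\in\Lambda_n}\varphi^x(E_\Phi)\Big\|=o(|\Lambda_n|).\tag{1}
$$

The specific entropy of $\nu\in\mathcal S_{\rm I}$ and the pressure are the usual limits [BR, AM]
$$
s(\nu)=\lim_n\frac{S(\nu_{\Lambda_n})}{|\Lambda_n|},\qquad
P(\Phi)=\lim_n\frac{\log\operatorname{Tr}e^{-H_n(\Phi)}}{|\Lambda_n|}.
$$
The set $\mathcal S_{\rm eq}(\Phi)$ of equilibrium states is the zero set in $\mathcal S_{\rm I}$ of
$$
f_\Phi(\nu)=P(\Phi)+\nu(E_\Phi)-s(\nu).
$$
As in [JPT], $\Phi$ and $\Psi$ are *physically equivalent*, written $\Phi\sim\Psi$, if
$$
|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}\varphi^x(E_{\Phi-\Psi})\to\tau(E_{\Phi-\Psi})\mathbb 1\quad\text{in norm}.
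$$

**Dynamics.** For local $A$ put $\delta_\Phi(A)=\sum_X i[\Phi(X),A]$. Following [JPS1, JPS2], write $\Phi\in\mathcal B_{\rm sd}$ if the closure of $\delta_\Phi$ generates a strongly continuous automorphism group $\alpha_\Phi^t$. This group preserves $\mathcal S_{\rm I}$.

The interactions in [JPT] satisfy $\sum_{X\ni0}e^{r|X|}\|\Phi(X)\|<\infty$ for some $r>0$. They belong to $\mathcal B_{\rm sd}$ by the standard construction of their dynamics [BR, Theorem 6.2.4], which is the same for even fermionic interactions.

Let $\mathcal S_+(\omega,\Phi)$ be the set of weak\* limit points of $\frac1T\int_0^T\omega\circ\alpha_\Phi^t\,dt$ as $T\to\infty$.

**Theorem.** *Let $\Phi,\Psi\in\mathcal B_{\rm sd}$, $\omega\in\mathcal S_{\rm I}$ and $\omega_+\in\mathcal S_+(\omega,\Phi)$.*

**(I)** *One has $s(\omega)\le s(\omega_+)$. If $\omega_+\in\mathcal S_{\rm eq}(\Phi)$, equality holds if and only if $\omega=\omega_+$.*

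**(II)** *If $\omega\in\mathcal S_{\rm eq}(\Psi)$, then $\omega(E_\Psi)\le\omega_+(E_\Psi)$, and the following are equivalent:*

- (a) $\omega(E_\Psi)=\omega_+(E_\Psi)$;
- (b) $\omega_+\in\mathcal S_{\rm eq}(\Psi)$ *and* $s(\omega)=s(\omega_+)$.

*If in addition $\omega_+\in\mathcal S_{\rm eq}(\Phi)$, they are also equivalent to each of:*

- (c) $\Phi\sim\Psi$;
- (d) $\omega=\omega_+$.

**(III)** *Suppose that $\omega$ is not $\alpha_\Phi$-invariant. If $\omega_+\in\mathcal S_{\rm eq}(\Phi)$, then $s(\omega)<s(\omega_+)$. If $\mathcal S_{\rm eq}(\Psi)=\{\omega\}$, then $\omega(E_\Psi)<\omega_+(E_\Psi)$.*

This contains the four statements of [JPT] cited in the introduction. There are two differences of formulation.

- For the equivalences in (II) and the last claim of (III), [JPT] assumes that $(\omega,\Psi)$ is regular. This means that the specific relative entropy $s(\nu|\omega)$ equals $f_\Psi(\nu)$ for all $\nu\in\mathcal S_{\rm I}$. Taking $\nu=\omega$ gives our weaker hypothesis $\omega\in\mathcal S_{\rm eq}(\Psi)$.
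- For fermions, [JPT] works in the gauge-invariant subalgebra. Each state there has a unique gauge-invariant, hence even, extension to the CAR algebra. The extension preserves local density matrices, energies, time evolution and weak\* limits, so our theorem applies.

## 3. Two tools

For self-adjoint $K\in\mathfrak A$, write
$$
\alpha_K^t(A)=e^{itK}Ae^{-itK},\qquad \rho_K(A)=\frac{\tau(e^{-K}A)}{\tau(e^{-K})}.
$$

**The Gibbs inequality.** For any state $\nu$ and any self-adjoint $K\in\mathfrak A_X$,
$$
S(\nu_X)-\nu(K)\le\log\operatorname{Tr}e^{-K},\quad\text{with equality for }\nu=\rho_K.\tag{2}
$$
Together with (1), this gives $f_\Phi\ge0$.

**Convergence of the dynamics.** Let $\Phi\in\mathcal B_{\rm sd}$. Say that a sequence of even self-adjoint elements $K_n$ *approximates* $\Phi$ if $i[K_n,A]\to\delta_\Phi(A)$ for every local $A$. In that case
$$
\alpha_{K_n}^t(A)\to\alpha_\Phi^t(A)\quad\text{in norm, for all }A\in\mathfrak A,\ t\in\mathbb R.\tag{3}
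$$
This is the Trotter–Kato theorem: contraction semigroups converge strongly if their generators converge on a core of the limiting generator [EN, Theorem III.4.8].

Call $x\in\Lambda_n$ a *bulk site* if its distance from the complement of $\Lambda_n$ is at least $\sqrt n$. The proportion of bulk sites tends to $1$. For any choice of bulk sites $x_n\in\Lambda_n$, the cubes $\Lambda_n-x_n$ eventually contain any given finite set. Therefore $\varphi^{-x_n}(H_n(\Phi))$ approximates $\Phi$.

## 4. Three lemmas

In this section $\Phi,\Psi\in\mathcal B_{\rm sd}$ and $H_n=H_n(\Phi)$.

**Lemma 1.** *Let $\omega\in\mathcal S_{\rm I}$, and let $\nu$ lie in the weak\*-closed convex hull of the states $\omega_t=\omega\circ\alpha_\Phi^t$, $t\in\mathbb R$. Then $\nu(E_\Phi)=\omega(E_\Phi)$ and $s(\nu)\ge s(\omega)$.*

*Proof.* Fix $t$. By translation invariance and (3), for every $A\in\mathfrak A$,
$$
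\omega\big(\alpha_{H_n}^t(\varphi^x(A))\big)=\omega\big(\alpha_{\varphi^{-x}(H_n)}^t(A)\big)\longrightarrow\omega_t(A).\tag{4}
$$
This holds along every sequence of bulk sites $x=x_n$, and hence uniformly over bulk sites.

*Energy.* Divide the identity $\omega(\alpha_{H_n}^t(H_n))=\omega(H_n)$ by $|\Lambda_n|$. By (1) and (4), the limit is $\omega_t(E_\Phi)=\omega(E_\Phi)$. Hence $\nu(E_\Phi)=\omega(E_\Phi)$.

*Entropy.* Fix a cube $Q=\Lambda_m$ and an invertible even density matrix $\sigma\in\mathfrak A_Q$. For infinitely many $n$, the cube $\Lambda_n$ is tiled by translates $Q+x$. Let $G=\sum_x\varphi^x(-\log\sigma)$, the sum running over the tiles. Then $e^{-G}$ is a product density matrix, so its unitary conjugate $e^{-\alpha_{H_n}^t(G)}$ has trace $1$. By (2),
$$
S(\omega_{\Lambda_n})\le\omega\big(\alpha_{H_n}^t(G)\big).
$$
Divide by the number $|\Lambda_n|/|Q|$ of tiles and use (4):
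$$
|Q|\,s(\omega)\le\omega_t(-\log\sigma).\tag{5}
$$
The right side is linear and weak\*-continuous in the state, so (5) also holds with $\nu$ in place of $\omega_t$. Take $\sigma=(1-\varepsilon)\nu_Q+\varepsilon\tau_Q$ and let $\varepsilon\downarrow0$. This gives $|Q|\,s(\omega)\le S(\nu_Q)$. Divide by $|Q|$ and let $m\to\infty$. ∎

**Corollary.** *For all $\Phi\in\mathcal B_{\rm sd}$, $\omega\in\mathcal S_{\rm I}$ and $t\in\mathbb R$, one has $s(\omega\circ\alpha_\Phi^t)=s(\omega)$.*

*Proof.* Each of the two states lies on the orbit of the other. ∎

The next lemma transfers linear identities from finite-volume Gibbs states to all equilibrium states.

**Lemma 2.** *Let $\omega\in\mathcal S_{\rm eq}(\Phi)$ and $Z\in\mathfrak A$. If $\rho_{K_n}(Z)\to0$ for every sequence $(K_n)$ approximating $\Phi$, then $\omega(Z)=0$. In particular, $\omega$ is $\alpha_\Phi$-invariant.*

*Proof.* All the states involved are even, so we may assume that $Z$ is even. Taking real and imaginary parts and changing signs, it suffices to prove $\omega(Z)\le0$ for self-adjoint $Z$.

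Since $\omega\in\mathcal S_{\rm eq}(\Phi)$,
$$
D_n:=\log\operatorname{Tr}e^{-H_n}+\omega(H_n)-S(\omega_{\Lambda_n})=o(|\Lambda_n|).
$$
Choose positive $\varepsilon_n\to0$ so slowly that $D_n/\varepsilon_n=o(|\Lambda_n|)$.

Let $V$ be local, even and self-adjoint. Let $V_n$ be the sum of $\varphi^x(V)$ over the bulk sites of $\Lambda_n$, so that $V_n\in\mathfrak A_{\Lambda_n}$ for large $n$. Put $\gamma=\rho_{H_n-\varepsilon_nV_n}$. Two applications of (2) give
$$
S(\omega_{\Lambda_n})-\omega(H_n-\varepsilon_nV_n)\le S(\gamma_{\Lambda_n})-\gamma(H_n-\varepsilon_nV_n)\le\log\operatorname{Tr}e^{-H_n}+\varepsilon_n\gamma(V_n).
$$
Thus $\gamma(V_n)\ge\omega(V_n)-D_n/\varepsilon_n$, and some bulk site $x_n$ satisfies $\gamma(\varphi^{x_n}(V))\ge\omega(V)-o(1)$.

Put $K_n=\varphi^{-x_n}(H_n-\varepsilon_nV_n)$. This sequence approximates $\Phi$, because $\varepsilon_n\to0$ and a local element commutes with all but finitely many translates of $V$. Since $\rho_{K_n}=\gamma\circ\varphi^{x_n}$, the hypothesis on $Z$ gives
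$$
\omega(V)\le\liminf_n\rho_{K_n}(V)\le\|V-Z\|.
$$
Letting $V\to Z$ yields $\omega(Z)\le0$.

For the last claim, take $Z=\alpha_\Phi^t(A)-A$. It satisfies the hypothesis by (3), since $\rho_{K_n}$ is $\alpha_{K_n}$-invariant. ∎

The third lemma is needed only for condition (c).

**Lemma 3.** *If there is a state $\omega\in\mathcal S_{\rm eq}(\Phi)\cap\mathcal S_{\rm eq}(\Psi)$, then $\Phi\sim\Psi$.*

*Proof.* Fix $k>0$. For $B\in\mathfrak A$, the function
$$
B_\Phi(z)=\sqrt{k/\pi}\int_{\mathbb R}e^{-k(t-z)^2}\alpha_\Phi^t(B)\,dt
$$
is entire and bounded on horizontal strips. Define $B_\Psi(z)$ and $B_K(z)$ in the same way from $\alpha_\Psi$ and $\alpha_K$.

A shift of contour gives $B_K(z+i)=e^{-K}B_K(z)e^{K}$. By cyclicity of $\tau$, it follows that $\rho_K(AB_K(z+i))=\rho_K(B_K(z)A)$. If $(K_n)$ approximates $\Phi$, then $B_{K_n}(z)\to B_\Phi(z)$ by (3) and dominated convergence. So Lemma 2 gives the KMS identity
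$$
\omega\big(AB_\Phi(z+i)\big)=\omega\big(B_\Phi(z)A\big)\qquad(A,B\in\mathfrak A,\ z\in\mathbb C),
$$
and likewise for $\Psi$. Using each identity once, the entire function $F(z)=\omega(A_\Psi(z)B_\Phi(z))$ satisfies
$$
F(z+i)=\omega\big(B_\Phi(z)A_\Psi(z+i)\big)=F(z).
$$
It is therefore bounded, and constant by Liouville's theorem. Letting $k\to\infty$ in $F(t)=F(0)$, for real $t$, gives
$$
\omega\big(\alpha_\Psi^t(A)\,\alpha_\Phi^t(B)\big)=\omega(AB).
$$

Put $\theta=\alpha_\Psi^{-t}\circ\alpha_\Phi^t$. Since $\omega$ is $\alpha_\Psi$-invariant, we have $\omega(A\theta(B))=\omega(AB)$ for all $A,B$. Applying this twice,
$$
\omega(A\theta(B)C)=\omega(A\theta(B)\theta(C))=\omega(ABC).
$$
So $\theta(B)-B$ lies in the proper closed two-sided ideal $\{Y:\omega(AYC)=0\text{ for all }A,C\}$. This ideal is zero because $\mathfrak A$ is simple. Thus $\alpha_\Phi=\alpha_\Psi$, and $\Delta=\Phi-\Psi$ satisfies $\delta_\Delta=0$.

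Consequently $H_n(\Delta)+W_n(\Delta)$ commutes with every unitary $u\in\mathfrak A_{\Lambda_n}$, so $\|H_n(\Delta)-uH_n(\Delta)u^*\|\le2\|W_n(\Delta)\|$. Averaging over $u$ with Haar measure gives
$$
\|H_n(\Delta)-\tau(H_n(\Delta))\mathbb 1\|\le2\|W_n(\Delta)\|.
$$
Dividing by $|\Lambda_n|$ and using (1), we obtain $\Phi\sim\Psi$. ∎

## 5. Proof of the theorem

By Lemma 1, $s(\omega_+)\ge s(\omega)$ and $\omega_+(E_\Phi)=\omega(E_\Phi)$.

**(I)** If $f_\Phi(\omega_+)=0$, energy conservation gives $s(\omega_+)-s(\omega)=f_\Phi(\omega)$. If this vanishes, then $\omega$ is $\alpha_\Phi$-invariant by Lemma 2, so $\omega_+=\omega$. The converse is trivial.

**(II)** Since $f_\Psi(\omega)=0$,
$$
\omega_+(E_\Psi)-\omega(E_\Psi)=f_\Psi(\omega_+)+\big(s(\omega_+)-s(\omega)\big).
$$
Both terms on the right are nonnegative. This proves the inequality and (a)⇔(b).

Suppose also that $\omega_+\in\mathcal S_{\rm eq}(\Phi)$. Then (b)⇒(d) by (I), and (d)⇒(a) is trivial. Lemma 3 gives (b)⇒(c). If (c) holds, then $\nu(E_\Psi)=\nu(E_\Phi)-\tau(E_{\Phi-\Psi})$ for every $\nu\in\mathcal S_{\rm I}$, so (a) follows from energy conservation.

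**(III)** A time shift by $t$ changes the average over $[0,T]$ by at most $2|t|/T$ in norm. Hence $\omega_+$ is $\alpha_\Phi$-invariant, and so $\omega_+\ne\omega$. The first claim now follows from (I). If $\mathcal S_{\rm eq}(\Psi)=\{\omega\}$, then (b) fails, and the second claim follows from (II). ∎

## 6. Sources of the ideas

Tiling by cubes appears in [LR], where the dynamics is decoupled between the tiles. In Lemma 1 only the comparison state is tiled, as in the usual derivation of subadditivity from Klein's inequality. The energy part of that lemma follows the plan of [JPS2], with (3) in place of Lieb–Robinson bounds. Lemma 2 is a finite-volume substitute for the tangent-functional argument of [LR]. The periodicity argument in Lemma 3 is the classical one for the uniqueness of the dynamics for which a given state is KMS, a result due to Takesaki [Ta].

## References

[AM] H. Araki, H. Moriya, *Equilibrium statistical mechanics of fermion lattice systems*, Rev. Math. Phys. 15 (2003), 93–198.

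[BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, 1981.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[GR] R. B. Griffiths, D. Ruelle, *Strict convexity ("continuity") of the pressure in lattice systems*, Commun. Math. Phys. 23 (1971), 169–175.

[HP] F. Hiai, D. Petz, *Entropy densities for Gibbs states of quantum spin systems*, Rev. Math. Phys. 5 (1993), 693–712.

[Is] R. B. Israel, *Convexity in the Theory of Lattice Gases*, Princeton University Press, 1979.

[JPS1] V. Jakšić, C.-A. Pillet, A. Szczepanek, *Approach to equilibrium in translation-invariant quantum systems: structural results II*, arXiv:2610.21475.

[JPS2] V. Jakšić, C.-A. Pillet, A. Szczepanek, *Dynamical conservation laws in quantum spin systems*, arXiv:2610.21489.

[JPT] V. Jakšić, C.-A. Pillet, C. Tauber, *Approach to equilibrium in translation-invariant quantum systems: some structural results*, Ann. Henri Poincaré 25 (2024), 715–749; arXiv:2204.00440.

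[LR] O. E. Lanford III, D. W. Robinson, *Statistical mechanics of quantum spin systems. III*, Commun. Math. Phys. 9 (1968), 327–338.

[Ro] H. Roos, *Strict convexity of the pressure: a note on a paper of R. B. Griffiths and D. Ruelle*, Commun. Math. Phys. 36 (1974), 263–276.

[Ta] M. Takesaki, *Tomita's Theory of Modular Hilbert Algebras and its Applications*, Lecture Notes in Mathematics 128, Springer, 1970.

[We] M. Wesle, *A counterexample to the weak Gibbs and regularity conjectures*, arXiv:2611.06617.

[Wr] W. F. Wreszinski, *The second law of thermodynamics as a deterministic theorem for quantum spin systems*, arXiv:2112.01175.
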